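# Concordance and entropy on real surfaces, without horseshoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moncet proved that the concordance of a real algebraic surface is at most the ratio of the real and complex entropies of any positive-entropy automorphism, with equality in Picard number two. We give an elementary proof of the full theorem. The main step replaces Pesin theory and Katok's horseshoes by a count of the regions cut out by random grids.

## 1. Introduction

Let $X$ be a smooth irreducible projective surface over $\mathbf R$ with $X(\mathbf R)\neq\emptyset$, and fix a Kähler form $\kappa$. For a real divisor $D$, put $\operatorname{vol}_{\mathbf C}(D)=[D]\cdot[\kappa]$. Let $\operatorname{mvol}_{\mathbf R}(D)$ be the supremum of the lengths of $D'(\mathbf R)$, counted with multiplicities, over the effective real divisors $D'$ of class $[D]$. This function is superadditive on effective divisors.

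The *concordance* $\alpha(X)\ge0$ is the supremum of the exponents $\beta\ge0$ for which there are $c>0$ and an integer $q\geq1$ such that
$$
\operatorname{mvol}_{\mathbf R}(D)\ge c\,\operatorname{vol}_{\mathbf C}(D)^\beta \tag{1}
$$
for every ample real divisor $D$ whose class is divisible by $q$.

**Theorem** (Moncet [M1, Theorem 1.9]). *Let $f$ be a real automorphism of $X$, with topological entropies $h_{\mathbf R}$ on $X(\mathbf R)$ and $h_{\mathbf C}>0$ on $X(\mathbf C)$. Then*
$$\alpha(X)\le h_{\mathbf R}/h_{\mathbf C},$$
*with equality if the real Picard number of $X$ is $2$.*

### Previous proofs

The only proof I know is Moncet's [M1, M2]. It compares $h_{\mathbf R}$ with the growth rate of $\operatorname{mvol}_{\mathbf R}(f^n_*D)$.

- The upper bound on this growth uses Gromov's algebraic lemma [G1]. It also uses a version of Yomdin's theorem for families of arcs, obtained by inspecting the proof in [Y].
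- The lower bound uses Katok's approximation of entropy by horseshoes [KH, Supplement], and hence Pesin theory.

The related lower bounds on volume growth of Przytycki [P], Newhouse [N] and, recently, Zang [Z] also rest on Pesin theory.

### What is new

1. The lower bound comes from a finite counting inequality (Lemma 1). Its proof uses only Sard's theorem, Buffon's averaging, and the fact that an arc cuts a region into at most two parts. Invariant measures, Lyapunov exponents, stable manifolds and horseshoes do not appear.
2. The theorem needs long curves at *every* large time, which Moncet obtains from the horseshoe. Here this follows from a short comparison of the upper and lower bounds (Proposition 5).

For the upper bound I claim no new mechanism. Section 4 proves directly the small one-variable part of the Yomdin–Gromov method that is needed, so neither length estimate is imported. The final cone argument is a shortened form of Moncet's.

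## 2. Setting and background

Embed $X$ in a real projective space and apply the quadratic Veronese map. The quadric $\sum Z_i^2=0$ becomes a hyperplane missing $X(\mathbf R)$, which we send to infinity. Then $M=X(\mathbf R)$ is a compact smooth algebraic surface in $\mathbf R^N$, with coordinates $x_1,\dots,x_N$. We use Euclidean lengths on $M$, which changes only the constant in (1). Let $H$ be a real hyperplane section of $X$, and put $g=f|_M$.

We use three standard facts.

**(E) Definition of entropy** [W, Chapter 7]. A set $S\subset M$ is *$(n,\varepsilon)$-separated* if any distinct $x,y\in S$ satisfy $|g^ix-g^iy|>\varepsilon$ for some $0\le i<n$. Let $s(n,\varepsilon)$ be the largest size of such a set. Then
$$h_{\mathbf R}=\sup_{\varepsilon>0}\limsup_n\tfrac1n\log s(n,\varepsilon)=\sup_{\varepsilon>0}\liminf_n\tfrac1n\log s(n,\varepsilon).$$
A homeomorphism of a compact metric space has the same entropy as its inverse.

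**(S) Semialgebraic finiteness** [BCR, Chapters 2 and 9]. Sets defined by a fixed first-order formula over $\mathbf R$ with parameters are semialgebraic. Their number of connected components is bounded independently of the parameters. A semialgebraic set of dimension at most one is a finite union of points and analytic semialgebraic arcs.

**(C) The complex entropy** [G2, Y]. The number $h_{\mathbf C}$ is the logarithm of the spectral radius of $f_*$ on $H^{1,1}(X(\mathbf C);\mathbf R)$.

As in [M1], (C) serves only to identify the denominator in the theorem. We use it in the form
$$
\lim_{n\to\infty}\tfrac1n\log\operatorname{vol}_{\mathbf C}(f^n_*D)=h_{\mathbf C}\qquad(D\text{ ample}). \tag{2}
$$
To obtain (2), take $u,w$ in a fixed small ball about $0$ in $H^{1,1}$. The classes $f_*^n([D]\pm u)$ and $[\kappa]\pm w$ are Kähler, so their products are positive. Adding these products in pairs gives $|f^n_*u\cdot w|\le f_*^n[D]\cdot[\kappa]$. Hence $\operatorname{vol}_{\mathbf C}(f^n_*D)$ is comparable to $\|f_*^n\|$, and (2) follows.

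## 3. Many orbits force long curves

Let $\ell_k$ be the integrated length of the $k$-th images of the coordinate slices:
$$
\ell_k=\sum_{a=1}^N\int_{\mathbf R}\operatorname{length}\big(g^k(M\cap\{x_a=t\})\big)\,dt>0 .
$$
By Sard's theorem we may integrate over regular values only. The slices are real loci of divisors of class $[H]$, and they are empty for large $|t|$. So there is a constant $C$ with
$$
\ell_k\le C\operatorname{mvol}_{\mathbf R}(f^k_*H)\qquad\text{for all }k\in\mathbf Z. \tag{3}
$$

**Lemma 1.** *For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $n\geq1$,*
$$s(n,\varepsilon)\le C_\varepsilon\, n^2\max_{0\le k<n}\ell_k .$$

*Proof.* Let $S$ be $(n,\varepsilon)$-separated, and put $\delta=\varepsilon/N$. For $0\le i<n$ and $1\le a\le N$, choose $t_{ia}\in[0,\delta]$ independently and uniformly. Set
$$W_{ia}=M\cap\{x_a\in t_{ia}+\delta\mathbf Z\},\qquad \Gamma_{ia}=g^{-i}(W_{ia}).$$
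Almost surely each $\Gamma_{ia}$ misses $S$ and, by Sard's theorem, is a disjoint union of embedded circles. By (S) it has at most $K$ circles, where $K$ depends only on $M$ and $\delta$.

Call the components of $M\setminus\bigcup\Gamma_{ia}$ *regions*. On a region, each function $x_a\circ g^i$ varies by at most $\delta$. Hence a region contains at most one point of $S$.

To count the regions, draw the circles one at a time. A circle meeting the earlier ones in $p$ points is cut by them into $\max(p,1)$ connected curves. Each of these splits one region into at most two. Therefore
$$
\#S\le b_0(M)+nNK+\sum\#(\Gamma_{ia}\cap\Gamma_{jb}), \tag{4}
$$
where $b_0(M)$ is the number of components of $M$ and the sum is over unordered pairs $(i,a)\ne(j,b)$.

For any $C^1$ curve $\gamma\subset M$ we have
$$\int_{\mathbf R}\#(\gamma\cap\{x_b=t\})\,dt=\int_\gamma|dx_b|\le\operatorname{length}\gamma .$$
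Take a pair with $i\le j$. Averaging first over $t_{jb}$ and then over $t_{ia}$ gives
$$
\mathbf E\,\#(\Gamma_{ia}\cap\Gamma_{jb})=\mathbf E\,\#(g^{j-i}W_{ia}\cap W_{jb})\le\delta^{-1}\,\mathbf E\operatorname{length}(g^{j-i}W_{ia})\le\delta^{-2}\ell_{j-i}.
$$
Now take expectations in (4). There are at most $(nN)^2$ pairs, and the first two terms can be absorbed into the bound because $\ell_0>0$. ∎

## 4. Long curves force many orbits

Fix an integer $r\ge2$. An *$\varepsilon$-arc* is a $C^r$ map $\varphi:[0,1]\to M$ with $|\varphi^{(j)}|\le\varepsilon$ for $1\le j\le r$. Its length is at most $\varepsilon$.

The *piece* of a map on an interval $J\subset[0,1]$ is its restriction to $J$, affinely reparametrized by $[0,1]$. Passing to this piece multiplies the $j$-th derivative by $|J|^j$.

The first lemma is the case of curves in Gromov's lemma [G1]. The power substitution in its proof is standard; compare [CPW].

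**Lemma 2.** *Let $Z=M\cap\{Q=0\}$ have dimension at most one, where $Q$ is a real polynomial. Up to finitely many points, $Z$ is covered by a number of $\varepsilon$-arcs bounded in terms of $M,r,\varepsilon$ and $\deg Q$.*

*Proof.* Let $Z_a$ be the set of points near which $Z$ is a $C^{r+1}$ graph $x\mapsto\varphi(x)$ over the coordinate $x=x_a$, such that every coordinate $y$ of $\varphi$ satisfies the following:

- $|y'|\le1$;
- each of $y',\dots,y^{(r+1)}$ has constant sign ($+$, $-$ or $0$).

By (S), the sets $Z_a$ cover all but finitely many points of $Z$ and have boundedly many components. Each component is such a graph over an open interval $I$.

Put $\Delta=\operatorname{dist}(x,\partial I)$. We claim that $|y^{(j)}(x)|\le c_j\Delta^{1-j}$ for $1\le j\le r$, with $c_j$ depending only on $j$. This holds for $j=1$. Suppose it holds for some $j<r$. Since $|y^{(j+1)}|$ is monotone and $y^{(j+1)}$ has constant sign, one of the points $x'=x\pm\Delta/2$ satisfies
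$$\tfrac\Delta2\,|y^{(j+1)}(x)|\le|y^{(j)}(x')-y^{(j)}(x)|\le2c_j(\Delta/2)^{1-j}.$$
This proves the claim.

Parametrize each half of $I$ by $x=e+wt^{r+1}$ for $0<t\le1$, where $e$ is an endpoint of $I$ and $|w|=|I|/2\le\operatorname{diam}M$. For $1\le k\le r$, the $k$-th derivative of $\varphi(e+wt^{r+1})$ is a fixed linear combination of the terms
$$\varphi^{(j)}(x)\,w^jt^{(r+1)j-k}=O(|w|\,t^{r+1-k}),\qquad1\le j\le k.$$
So this map extends to a $C^r$ map on $[0,1]$ with uniformly bounded derivatives. Cutting it into boundedly many equal pieces gives $\varepsilon$-arcs. ∎

Extend $g$ to a smooth self-map of $\mathbf R^N$, and let $L\ge1$ bound the norm of its derivative at the points of $M$. The next lemma is Yomdin's Taylor argument [Y].

**Lemma 3.** *There is $A=A(r,N)$ with the following property. Fix $k\ge1$, and then $\varepsilon>0$ small enough. For every $\varepsilon$-arc $\varphi$ and every $p\in M$, the set $\{t:|g^k\varphi(t)-p|\le\varepsilon\}$ is covered by at most $AL^{k/r}$ intervals on which the pieces of $g^k\circ\varphi$ are $\varepsilon$-arcs.*

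*Proof.* By the chain rule, $(g^k\circ\varphi)^{(r)}$ is the sum of $Dg^k(\varphi)\,\varphi^{(r)}$ and terms at least quadratic in the derivatives of $\varphi$. Its norm is therefore at most $L^k\varepsilon+O_{g,k,r}(\varepsilon^2)\le2L^k\varepsilon$. Cut $g^k\circ\varphi$ into $\lceil(2L^k)^{1/r}\rceil$ equal pieces. Each piece $\psi$ satisfies $|\psi^{(r)}|\le\varepsilon$.

Let $P$ be the Taylor polynomial of $\psi$ of degree $r-1$ at $0$. Then $\psi-P$ and its first $r$ derivatives are bounded by $\varepsilon$. So $\{|\psi-p|\le\varepsilon\}$ lies in $\{|P-p|^2\le4\varepsilon^2\}$, which is a union of at most $2r$ closed subintervals of $[0,1]$.

On each subinterval, the piece of $P-p$ is a polynomial of degree less than $r$, bounded by $2\varepsilon$. All norms on the space of such polynomials are equivalent, so its derivatives are $O_{r,N}(\varepsilon)$. The same then holds for the first $r$ derivatives of the piece of $\psi$. Cutting once more into $O_{r,N}(1)$ equal parts gives $\varepsilon$-arcs. ∎

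**Proposition 4.** *For every effective real divisor $D$,*
$$\limsup_{n\to\infty}\tfrac1n\log\operatorname{mvol}_{\mathbf R}(f^n_*D)\le h_{\mathbf R}.$$

*Proof.* Fix $r,k,\varepsilon$ as in Lemma 3. Let $\varphi$ be an $\varepsilon$-arc and $S$ a maximal $(kn+1,\varepsilon)$-separated set. By maximality, $[0,1]$ is covered by the sets
$$\{t:\ |g^{ki}\varphi(t)-g^{ki}x|\le\varepsilon\ \text{ for }1\le i\le n\},\qquad x\in S.$$
Apply Lemma 3 successively with $p=g^kx,\dots,g^{kn}x$. This covers each such set by at most $(AL^{k/r})^n$ intervals on which $g^{kn}\circ\varphi$ has length at most $\varepsilon$. Thus
$$
\operatorname{length}(g^{kn}\circ\varphi)\le\varepsilon\,(AL^{k/r})^n\,s(kn+1,\varepsilon). \tag{5}
$$

An effective real divisor $D'$ of class $[D]$ has degree $d=D\cdot H$. Its multiplicities are therefore at most $d$, and its support is cut out by equations of degree at most $d$. Summing their squared moduli gives $D'(\mathbf R)=M\cap\{Q=0\}$ with $\deg Q\le2d$.

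By Lemma 2, $\operatorname{mvol}_{\mathbf R}(f_*^{kn}D)$ is thus at most a constant times the right side of (5). Intermediate times cost at most a factor $L^k$. So the upper limit in the statement is at most
$$h_{\mathbf R}+\frac{\log A(r,N)}k+\frac{\log L}r .$$
Let $k\to\infty$, and then $r\to\infty$. ∎

## 5. Proof of the theorem

For $n\in\mathbf Z$, put
$$H_n=f^n_*[H],\qquad m_n=\operatorname{mvol}_{\mathbf R}(f_*^nH)>0,\qquad v_n=\operatorname{vol}_{\mathbf C}(f_*^nH).$$

**Proposition 5.** *If $h_{\mathbf R}>0$, then $\frac1n\log m_n\to h_{\mathbf R}$ as $n\to+\infty$.*

*Proof.* Choose $k=k(n)$ maximizing $\ell_k$ over $0\le k<n$. Then
$$h_{\mathbf R}\,n-o(n)\le\log\ell_k\le h_{\mathbf R}\,k+o(n).$$
The left inequality follows from Lemma 1 and (E). The right one follows from (3) and Proposition 4. Since $h_{\mathbf R}>0$, we get $n-k=o(n)$.

The map $g^{-1}$ multiplies lengths by at most a constant $L'$. Hence
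$$\log\ell_n\ge\log\ell_k-(n-k)\log L'\ge h_{\mathbf R}\,n-o(n).$$
By (3) the same lower bound holds for $\log m_n$. Proposition 4 gives the matching upper bound. ∎

**The inequality.** Suppose (1) holds for some $\beta,c,q$. Apply it to $f^n_*(qH)$ and compare growth rates. Proposition 4 and (2) give $h_{\mathbf R}\ge\beta h_{\mathbf C}$. Hence $\alpha(X)\le h_{\mathbf R}/h_{\mathbf C}$.

**The equality.** Assume that the real Picard number is $2$. If $h_{\mathbf R}=0$, the inequality already gives equality. Otherwise fix $0<\beta<h_{\mathbf R}/h_{\mathbf C}$. Since $X(\mathbf R)\subset X(\mathbf C)$, we have $h_{\mathbf R}\le h_{\mathbf C}$, so $\beta<1$. We must prove (1).

Apply Proposition 5 and (2) to $f$ and to $f^{-1}$. They show that $m_n/v_n^\beta\to\infty$ as $n\to\pm\infty$. So there is $c>0$ with
$$m_n\ge c\,v_n^\beta\qquad\text{for all }n\in\mathbf Z.$$

Let $V$ be the plane spanned by the classes of real divisors. By the Hodge index theorem, the ample classes in $V$ lie in an open quadrant bounded by two isotropic rays. The isometry $f_*$ preserves this quadrant. It has infinite order on $V$, since $v_n\to\infty$. It therefore cannot exchange the two rays, as it would then be an involution.

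In an isotropic basis we thus have $f_*=\operatorname{diag}(\mu,\mu^{-1})$ with $0<\mu\ne1$. The slopes of the $H_n$ form a nonconstant geometric progression. Hence the cones spanned by the pairs $H_n,H_{n+1}$ cover the quadrant.

Let $q$ be the index of $\mathbf ZH_n+\mathbf ZH_{n+1}$ in the lattice of integral classes of $V$. It does not depend on $n$, because $f_*$ is an automorphism of that lattice. If $D$ is an ample real divisor with class divisible by $q$, then $[D]=aH_n+bH_{n+1}$ for some $n$ and some integers $a,b\ge0$. Superadditivity of $\operatorname{mvol}_{\mathbf R}$ and subadditivity of $t\mapsto t^\beta$ give
$$
\operatorname{mvol}_{\mathbf R}(D)\ge am_n+bm_{n+1}\ge c\,(av_n^\beta+bv_{n+1}^\beta)\ge c\,(av_n+bv_{n+1})^\beta=c\operatorname{vol}_{\mathbf C}(D)^\beta .
$$
This is (1), and the theorem is proved. ∎

## 6. Two remarks

**Lemma 1 needs only $C^1$ regularity.** Its proof works for any $C^1$ diffeomorphism $g$ of $M$, and the coarea formula gives $\ell_k\le N\int_M\|Dg^k\|$. Every closed smooth surface is diffeomorphic to a smooth compact real algebraic surface. So every $C^1$ diffeomorphism of a closed surface satisfies
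$$h_{\rm top}(g)\le\limsup_{n\to\infty}\frac1n\log^+\!\int_M\|Dg^n\| .$$
The inequalities of this type in [P, N, Z] assume a Hölder continuous derivative.

**Small concordance.** Moncet's K3 surfaces of small concordance [M1, §5.3] are the surfaces $X^t\subset(\mathbf P^1)^3$, $0<t\le1$, given by
$$(z_1^2+1)(z_2^2+1)(z_3^2+1)+tz_1z_2z_3=2 .$$
As recalled there, the product $f$ of the three covering involutions has complex entropy $h_{\mathbf C}>0$ independent of $t$. Moncet deduces $\alpha(X^t)\to0$ from the theorem and the continuity of entropy. Neither is needed.

The real locus lies in $\mathbf R^3$, where the first involution is
$$z_1\mapsto-z_1-t\,\frac{z_2}{1+z_2^2}\,\frac{z_3}{1+z_3^2},$$
with $z_2,z_3$ fixed. This map is $(1+t)$-Lipschitz, as are the other two involutions. For the Euclidean metric of $\mathbf R^3$ we therefore have $\operatorname{mvol}_{\mathbf R}(f^n_*D)\le(1+t)^{3n}\operatorname{mvol}_{\mathbf R}(D)$. Now (1) and (2) give
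$$\alpha(X^t)\le \frac{3\log(1+t)}{h_{\mathbf C}}=O(t).$$
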